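\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\title{A short proof that First's Pfister-type criterion fails for singular pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Xu's theorem that, over any formally real field, some singular pair of quadratic forms in seven variables fails to be weakly hyperbolic even though its adjoint closure is its pencil and contains only hyperbolic forms. A single identity determines the closure. Weak hyperbolicity fails because the first form is the negative of a nonzero square on the radical of the second. The proof works directly from the definitions: it computes no adjoint algebra and uses no cancellation theorem or local--global principle.
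\end{abstract}

\section{Introduction}
\label{sec:introduction}

By Pfister's local--global principle, a quadratic form has a hyperbolic multiple exactly when all its signatures vanish. First \cite[Theorem~B]{First2020} found an analogue for nonsingular pairs $\cQ$ of quadratic forms over number fields and real closed fields:
\begin{equation}
\label{eq:first}
 \cQ\text{ is weakly hyperbolic}
 \quad\Longleftrightarrow\quad
 \sgn T=0\text{ for all }T\in\Cl(\cQ).
\end{equation}
The adjoint closure $\Cl(\cQ)$, a notion that First attributes to Wilson, is recalled in Section~\ref{sec:preliminaries}. First conjectured that \eqref{eq:first} holds for singular pairs too. Xu refuted this with the following result \cite[Theorem~1.1]{Xu2026}, of which we give a simpler proof.

\begin{theorem}[Xu's counterexample]
\label{thm:main}
Over any formally real field $K$, the space $K^7$ carries a singular pair of quadratic forms $\cQ=\{Q_1,Q_2\}$ that is not weakly hyperbolic, while
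\[
 \Cl(\cQ)=\Span_K\{Q_1,Q_2\}
\]
and all members of $\Cl(\cQ)$ are hyperbolic. In particular, \eqref{eq:first} fails for singular pairs over $\mathbb Q$ and over every real closed field.
\end{theorem}

Xu's pair is obtained by adding a three-dimensional Kronecker block to a four-dimensional pair of First \cite[Example~2.2]{First2020}. The proof in \cite{Xu2026} solves for the adjoint algebra and the closure of each summand, and then links the two closures by a cross-adjoint. To exclude weak hyperbolicity, it determines the closures of all multiples of a system and cancels the Kronecker block using Hermitian categories and \cite[Proposition~5.12]{BFFM2014}. An alternative argument there applies First's trace criterion \cite[Theorem~A]{First2020} to the $18$-dimensional adjoint algebra. We know of no other earlier proof.

We keep the example and replace these steps by two lemmas of a few lines each. Lemma~\ref{lem:closure} expresses any form in the closure as an explicit combination of $Q_1$ and $Q_2$, using one adjoint for each vector $h$. For $h$ in the four-dimensional summand, these adjoints already occur in \cite[proof of Theorem~4.4]{Xu2026}. Our observation is that the same formula works for every $h$ in the whole space, so that the summands need not be studied at all. Lemma~\ref{lem:radical} shows that, in a hyperbolic pair, the radical of one form is spanned by zeros of the other. This visibly fails for each multiple of the example. Restricting one form to the radical of another is a classical device, familiar as the crossing form of a path of symmetric matrices \cite{RobbinSalamon1995}; we need nothing from that theory.

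For completeness, we also prove the companion result \cite[Theorem~1.2]{Xu2026}.

\begin{theorem}[Xu's dimension bound]
\label{thm:bound}
Let $\cQ$ be a singular pair of dimension at most $6$ over a number field or a real closed field $K$. If $\sgn T=0$ for all $T\in\Cl(\cQ)$, then $\cQ$ is weakly hyperbolic. When such a field $K$ is formally real, the least dimension of a counterexample to this implication is therefore $7$.
\end{theorem}

Section~\ref{sec:preliminaries} contains the definitions and the two lemmas. Section~\ref{sec:construction} deduces Theorem~\ref{thm:main}. Section~\ref{sec:bound} proves Theorem~\ref{thm:bound} by a condensed form of Xu's argument; it is not needed for Theorem~\ref{thm:main}, and it is the only section that relies on results from the literature.

\section{Systems, closures, and radicals}
\label{sec:preliminaries}

We work with finite-dimensional spaces over a field $K$ in which $2\neq0$. A quadratic form $q$ on $V$ is identified with the symmetric bilinear form satisfying $q(x,x)=q(x)$, and its radical is $\rad q=\{x:q(x,V)=0\}$. Forms may be degenerate. We denote the orthogonal sum of $n$ copies of $q$ by $n\times q$, and write $\sgn q=0$ if the signature of $q$ vanishes at all orderings of $K$. The following definitions are those of \cite{First2020}.

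\begin{definition}
A system $\cQ=\{q_1,\ldots,q_m\}$ of quadratic forms on $V$ is \emph{hyperbolic} if $V$ is a direct sum of two subspaces on each of which all the $q_i$ vanish. It is \emph{weakly hyperbolic} if some multiple $n\times\cQ=\{n\times q_1,\ldots,n\times q_m\}$, with $n\geq1$, is hyperbolic. It is \emph{singular} if every linear combination of the $q_i$, over every extension field of $K$, is degenerate. The $K$-span of a pair is its \emph{pencil}.
\end{definition}

If a single form $q$ is hyperbolic with respect to $V=U\oplus W$, then $u+w\mapsto u-w$ is an isometry from $q$ to $-q$. Hyperbolic forms therefore satisfy $\sgn q=0$.

\begin{definition}
An \emph{adjoint} of $\cQ$ is a pair $(\phi,\psi)$ of endomorphisms of $V$ with
\[
 q_i(\psi x,y)=q_i(x,\phi y)
 \qquad(x,y\in V,\ 1\leq i\leq m).
\]
The \emph{adjoint closure} $\Cl(\cQ)$ consists of the quadratic forms $T$ on $V$ such that $T(\psi x,y)=T(x,\phi y)$ for all adjoints $(\phi,\psi)$ of $\cQ$ and all $x,y\in V$.
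\end{definition}

The closure plainly contains the span of the $q_i$. The first lemma gives a condition for equality.

\begin{lemma}[Closure identity]
\label{lem:closure}
Suppose that there are vectors $v_1,\ldots,v_m\in V$ and a nonzero linear form $\ell$ on $V$ such that
\[
 q_i(v_j,y)=\delta_{ij}\,\ell(y)
 \qquad(y\in V,\ 1\leq i,j\leq m).
\]
Then $\Cl(\cQ)=\Span_K\{q_1,\ldots,q_m\}$.
\end{lemma}

\begin{proof}
Fix $y_0$ with $\ell(y_0)=1$. Given $h\in V$, put
\[
 \phi y=\ell(y)\,h,
 \qquad
 \psi x=\sum_j q_j(x,h)\,v_j.
\]
This is an adjoint, since $q_i(\psi x,y)=q_i(x,h)\,\ell(y)=q_i(x,\phi y)$. Hence every $T\in\Cl(\cQ)$ satisfies
\[
 T(x,h)=T(x,\phi y_0)=T(\psi x,y_0)=\sum_j T(v_j,y_0)\,q_j(x,h).
\]
As $x$ and $h$ are arbitrary, $T=\sum_j T(v_j,y_0)\,q_j$.
\end{proof}

The second lemma is the obstruction to hyperbolicity.

\begin{lemma}[Zeros in the radical]
\label{lem:radical}
If $\{q_1,q_2\}$ is hyperbolic, then $\rad q_2$ is spanned by the zeros of $q_1$ that it contains.
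\end{lemma}

\begin{proof}
Let $V=U\oplus W$, with both forms vanishing on $U$ and on $W$. Write $r\in\rad q_2$ as $r=u+w$, with $u\in U$ and $w\in W$. Then $q_2(u,U)=0$ and $q_2(u,W)=q_2(r-w,W)=0$. So $u$ lies in $\rad q_2$, and hence so does $w=r-u$. Both are zeros of $q_1$.
\end{proof}

\section{Verification of the counterexample}
\label{sec:construction}

Let $e_1,\ldots,e_7$ be the standard basis of $K^7$, and let $\cQ=\{Q_1,Q_2\}$ be given by
\begin{equation}
\label{eq:pair}
 Q_1=x_1x_2+x_3x_4+x_5x_7,
 \qquad
 Q_2=(x_1+x_2)x_4+x_6x_7.
\end{equation}

\begin{proposition}[The pencil]
\label{prop:pencil}
All forms in the pencil of $\cQ$ are hyperbolic, and $\cQ$ is singular.
\end{proposition}

\begin{proof}
For $a,b$ in any extension field of $K$,
\[
 aQ_1+bQ_2=(ax_1)\,x_2+(ax_3+bx_1+bx_2)\,x_4+(ax_5+bx_6)\,x_7.
\]
If $a\neq0$, the six linear factors on the right are linearly independent. If $a=0$ and $b\neq0$, the first product vanishes and the other four factors are linearly independent. If $a=b=0$, the form is zero. In suitable coordinates $y_1,\ldots,y_7$ over that field, the form is thus $\sum_{j=1}^k y_{2j-1}y_{2j}$ with $0\leq k\leq3$. It is degenerate because $y_7$ does not occur. It is hyperbolic because it vanishes on the span of the odd-numbered basis vectors and on the span of the even-numbered ones.
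\end{proof}

\begin{proposition}[The closure]
\label{prop:closure}
We have $\Cl(\cQ)=\Span_K\{Q_1,Q_2\}$.
\end{proposition}

\begin{proof}
By \eqref{eq:pair}, $Q_1(e_5,x)=Q_2(e_6,x)=x_7/2$ and $Q_1(e_6,x)=Q_2(e_5,x)=0$. Apply Lemma~\ref{lem:closure} with $v_1=e_5$, $v_2=e_6$ and $\ell(x)=x_7/2$.
\end{proof}

\begin{proposition}[No hyperbolic multiple]
\label{prop:not-weak}
Over a formally real field $K$, no multiple $n\times\cQ$ with $n\geq1$ is hyperbolic.
\end{proposition}

\begin{proof}
The radical of $Q_2$ is
\[
 N=\{x:x_1+x_2=x_4=x_6=x_7=0\},
\]
and $Q_1=-x_1^2$ on $N$. Hence, on $\rad(n\times Q_2)=N^n$,
\[
 (n\times Q_1)\bigl(x^{(1)},\ldots,x^{(n)}\bigr)
 =-\bigl(x^{(1)}_1\bigr)^2-\cdots-\bigl(x^{(n)}_1\bigr)^2.
\]
Since $K$ is formally real, the zeros of $n\times Q_1$ in $N^n$ lie in the subspace $x^{(1)}_1=\cdots=x^{(n)}_1=0$. This is a proper subspace of $N^n$, because $e_1-e_2\in N$. By Lemma~\ref{lem:radical}, $n\times\cQ$ is not hyperbolic.
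\end{proof}

Since hyperbolic forms have signature zero, these three propositions prove all the assertions of Theorem~\ref{thm:main}.

\begin{remark}
The substitution $x=(z_3+z_1,\,z_3-z_1,\,2z_2,\,z_4,\,2z_5,\,2z_6,\,z_7)$ turns \eqref{eq:pair} into
\[
 -z_1^2+z_3^2+2z_2z_4+2z_5z_7,
 \qquad
 2z_3z_4+2z_6z_7,
\]
which is the pair of \cite[Section~3]{Xu2026}.
\end{remark}

\section{The dimension bound}
\label{sec:bound}

Now let $K$ be a number field or a real closed field. We use First's criterion \eqref{eq:first} for nonsingular pairs, together with Kronecker's decomposition \cite{LeepSchueller1999,Waterhouse1976}. The latter says that every pair is isometric to an orthogonal sum $\cR\perp\cS$, where $\cR=\{R_1,R_2\}$ is nonsingular, possibly of dimension zero, and $\cS$ is an orthogonal sum of blocks
\[
 \Bigl\{\sum_{j=1}^{\varepsilon}u_{j-1}w_j,\ \sum_{j=1}^{\varepsilon}u_jw_j\Bigr\}
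 \qquad(\varepsilon\geq0)
\]
in the $2\varepsilon+1$ variables $u_0,\ldots,u_\varepsilon,w_1,\ldots,w_\varepsilon$. In particular, $\cS$ is hyperbolic, and either both of its forms are zero or its dimension is at least $3$.

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Write the given pair on $V$ as $\cQ=\{q_1,q_2\}=\cR\perp\cS$. As $\cS$ is hyperbolic, it is enough to prove that $\cR$ is weakly hyperbolic, and we may assume $\dim\cR>0$. By \eqref{eq:first}, we need only show that each $T\in\Cl(\cR)$ has signature zero at each ordering $P$. Fix such $T$ and $P$.

Suppose first that both forms of $\cS$ are zero. Its underlying space is then $Z=\rad q_1\cap\rad q_2$. The relations $q_i(\psi x,y)=q_i(x,\phi y)$ show that both maps in any adjoint of $\cQ$ preserve $Z$, so they induce an adjoint of $\cR$ on $V/Z$. Hence $T\perp0\in\Cl(\cQ)$, and $T$ has signature zero.

Otherwise $\dim\cR\leq3$. The pencils of $\cQ$ and $\cS$ consist of forms of signature zero, so the same holds for the pencil of $\cR$. It remains to show that $T$ lies in this pencil. As $K$ is infinite and $\cR$ is nonsingular, an invertible linear recombination of $R_1,R_2$ makes $R_1$ nondegenerate; this changes neither the pencil nor the closure of $\cR$. Since $R_1$ has signature zero at $P$, the dimension of $\cR$ is even, and hence equals $2$.

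Pass to Gram matrices and put $J=R_1^{-1}R_2$. If $\phi$ commutes with $J$ and $\psi^t=R_1\phi R_1^{-1}$, then $(\phi,\psi)$ is an adjoint of $\cR$. The relation $\psi^tT=T\phi$ says that $R_1^{-1}T$ commutes with $\phi$. Thus $R_1^{-1}T$ lies in the double centralizer of the $2\times2$ matrix $J$, which is $K[J]=\Span_K\{I,J\}$. So $T\in\Span_K\{R_1,R_2\}$, as required.

The last assertion now follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
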